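\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\M{\mathcal{M}}
\def\Ad{\mathrm{Ad}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\sech{\mathrm{sech}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Embedded constant mean curvature annuli with unbounded
curvature in homogeneous three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct properly embedded annuli of nonzero constant mean
curvature with unbounded second fundamental form and zero
injectivity radius, for an open set of left invariant metrics on
the universal cover of $SL_2(\R)$. This disproves the bounded
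curvature and positive injectivity radius conjectures for embedded
surfaces of finite topology in homogeneous three-manifolds.
\end{abstract}
\vspace{0.3cm}

{\small \noindent {\bf Keywords:} Constant mean curvature,
homogeneous three-manifolds, Killing fields, curvature estimates.

\noindent {\bf MSC 2020:} 53A10, 53C42, 53C30.}

\section{Introduction}

Much of the work on surfaces of constant mean curvature $H$, or
$H$-surfaces, in homogeneous three-manifolds asks which Euclidean
theorems survive the loss of symmetry. Many do. Dajczer and de Lira
\cite{DL} solved the Dirichlet problem for graphs along a Killing
field whose length may vary and whose normal distribution need not
be integrable. Hopf's uniqueness theorem for spheres was extended
in \cite{AR} and \cite{MMPR}, and the isoperimetric problem in
Heisenberg space was recently solved in \cite{EM}.

For noncompact surfaces, the central Euclidean results concern
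embedded surfaces of finite topology with $H>0$. Korevaar, Kusner
and Solomon \cite{KKS} proved that, in the proper case, each end is
asymptotic to a Delaunay surface. The same holds in hyperbolic
space for $H>1$ by \cite{KKMS}. Meeks and Tinaglia \cite{MT1,MT2}
obtained curvature estimates for embedded disks and annuli. They
deduced that a complete embedded $H$-surface of finite topology in
$\R^3$ has bounded second fundamental form and is proper.

Meeks, P\'erez and Tinaglia conjectured that the curvature bound
holds in every simply connected three-dimensional Lie group with a
left invariant metric; see the list of problems in \cite{MP}. The
\emph{bounded curvature conjecture} states that a complete embedded
$H$-surface of finite topology with $H>0$ has bounded second
fundamental form. The \emph{positive injectivity radius conjecture}
states that complete embedded $H$-surfaces of finite topology have
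positive injectivity radius.

We show that both conjectures fail, already for properly embedded
annuli. The ambient spaces are diffeomorphic to $\R^3$. They are
Riemannian submersions of the general kind studied in \cite{DL},
with fibers the orbits of a Killing field of variable length. Our
annuli are strings of spheres joined by catenoidal necks. The flux
of a Killing field is the same through all the necks, and in $\R^3$
this prevents them from shrinking. Here the flux is a null vector
of $\mathfrak{sl}_2(\R)^*$, so its size as seen from a distant point
can be small. A resonance between the size of the spheres and the
rotation of the left invariant frame drives both ends towards such
points.

Let $\g$ be the Lie algebra with basis $E_1,E_2,E_3$ and brackets
\be\label{br}
[E_2,E_3]=\pi E_1,\qquad [E_3,E_1]=\pi E_2,\qquad
[E_1,E_2]=-\pi\beta^2E_3,
\ee
and let $G$ be its simply connected group. We write
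$X(\delta,\beta)$ for $G$ with the left invariant metric in which
the $E_i$ are orthogonal and have squared lengths
$e^{\delta},e^{-\delta},1$. For $\beta>0$ the group is the universal
cover of $SL_2(\R)$. By \cite{Mi}, every left invariant metric on it
is of this form up to isometry and scaling. The space $X(0,\beta)$
is the Thurston geometry $\mathbb{E}(\kappa,\tau)$ with
$\kappa=-\pi^2\beta^2$ and $2|\tau|=\pi\beta^2$.
\medskip

Our result is the following.

\begin{theorem}\label{main}
There is a closed discrete set $Z\subset(0,\infty)$, bounded away
from zero, with the following property. Let $\beta_0>0$ lie outside
$Z$, and let $(\delta,\beta)$ be sufficiently close to $(0,\beta_0)$
with $\delta\neq0$. Then, for every $H$ in a nonempty open interval
of positive numbers, $X(\delta,\beta)$ contains a properly embedded
$H$-surface $\Sigma$, diffeomorphic to $\mathbb{S}^1\times\R$, whose
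second fundamental form is unbounded and whose injectivity radius
is zero.

Moreover, $\Sigma$ has nonzero flux and contains disjoint
noncontractible closed curves $\Gamma_j$, $j\in\mathbb{Z}$, whose
lengths decay exponentially as $|j|\to\infty$. In this limit the
blow-ups of $\Sigma$ at $\Gamma_j$ converge to a catenoid. Left
translates of the portions between consecutive curves converge, in
the Hausdorff sense, to an $H$-sphere.
\end{theorem}

Thus every metric $\mathbb{E}(\kappa,\tau)$ with $\kappa<0$ and
$\tau\neq0$ is a limit of homogeneous metrics for which the
conjectures fail. The asymptotic theorem of \cite{KKS} fails for
these metrics too, since the ends of $\Sigma$ do not approach any
smooth periodic surface. The hypothesis $\delta\neq0$ is essential
for this behavior; see Remark \ref{sym}. We do not decide the
conjectures for $\delta=0$, nor whether $Z$ is empty.

Joining spheres by small necks goes back to Kapouleas \cite{Ka},
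and we follow him in solving the equation with Schauder's theorem.
Our treatment of a single neck is modeled on \cite{MPP}. The closest
earlier examples are those of Butscher and Mazzeo \cite{BM}. There
the necks of a string of small spheres vary in size because the
ambient scalar curvature is not constant, a mechanism that is absent
in a homogeneous space. The resonance we use instead is an instance
of Arnold's mode locking for circle maps \cite{Ar}.

In Section 2 we describe an action of $G$ on the line and recall the
flux. Section 3 encodes strings of tangent spheres by a circle map,
and Section 4 shows that this map has a resonance. The estimates on
one neck are proved in Section 5. In Section 6 we assemble
infinitely many necks and spheres. The last section chooses the
necks by a shooting argument and completes the proof.

\section{The ambient spaces}

The map
$(\zeta,z)\mapsto\exp(\Re\zeta\,E_1+\Im\zeta\,E_2)\exp(zE_3)$
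identifies $\mathbb{C}\times\R$ with $G$ for every $\beta\geq0$. In
these coordinates the metric depends analytically on $\delta$ and
$\beta^2$. We identify tangent vectors with elements of $\g$ by left
translation. For $\xi\in\g$, the Killing field generated by left
multiplication by $\exp(t\xi)$ is denoted by $K_\xi$. Thus
$K_\xi(g)=\Ad_g^{-1}\xi$.

Changing the signs of two of the $E_i$ defines an isometric
automorphism of $G$. These maps generate a group $\mathcal{K}$ of
order four, and we let $R\in\mathcal{K}$ be the nontrivial element
that fixes $E_2$. The rotations $\zeta\mapsto e^{i\alpha}\zeta$ are
automorphisms, and they are isometries when $\delta=0$. A quarter
turn is an isometry from $X(\delta,\beta)$ to $X(-\delta,\beta)$.

\subsection{An action on the line}

Assume that $\beta>0$. Write $m\in\g^*$ as $(P,p)$, where
$P=m(E_1)+i\,m(E_2)$ and $p=m(E_3)$. If $\xi=b_1E_1+b_2E_2+cE_3$ and
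$b=b_1+ib_2$, then by (\ref{br}) the curve $m\circ\Ad_{\exp t\xi}$
satisfies
$$
P'=-i\pi(\beta^2p\,b+cP),\qquad p'=\pi\,\Im(\bar Pb).
$$
Hence $|P|^2-\beta^2p^2$ is invariant. So is the half cone formed by
the positive multiples of the covectors
$$
\ell_\theta=(\beta e^{-i\theta},1),\qquad\theta\in\R .
$$
Since $G$ is simply connected, we obtain a right action
$\theta\mapsto\theta\cdot g$ on $\R$ and a positive function $J$
such that
$$
\ell_\theta\circ\Ad_g=J(\theta,g)\,\ell_{\theta\cdot g}.
$$
The action commutes with translation by $2\pi$. For
$m=p\,\ell_\theta$ the equations above become
$\theta'=\pi\ell_\theta(\xi)$ and
$p'/p=-\pi\,\partial_\theta\ell_\theta(\xi)$. Therefore
\be\label{act}
\frac{d}{dt}\Big|_{t=0}\theta\cdot\exp(t\xi)=\pi\,\ell_\theta(\xi),
\qquad
\partial_\theta(\theta\cdot g)=\frac{1}{J(\theta,g)}.
\ee
We also have $\ell_\theta\circ R=-\ell_{-\theta}$, and hence
$(-\theta)\cdot R(g)=-(\theta\cdot g)$.

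\subsection{The flux}

Let $\Sigma$ be an immersed surface with unit normal $N$. Its mean
curvature $H_\Sigma$ is normalized to be $1$ for the Euclidean unit
sphere with the outward normal. For a fixed $H>0$ set
$$
\M=2H-2H_\Sigma .
$$
Let $\Gamma\subset\Sigma$ be a closed curve with unit conormal
$\nu$. Cap the side of $\Gamma$ from which $\nu$ points out by a
disk $\Delta$, with the normal $n$ that continues the orientation.
The \emph{flux} of a Killing field $K$ through $\Gamma$ is
$$
\int_\Gamma\<K,\nu\>-2H\int_\Delta\<K,n\>.
$$
It does not depend on $\Delta$. As in \cite{KKS}, the divergence
theorem shows that the outward fluxes through the boundary curves
of a compact domain $\Sigma'\subset\Sigma$ add up to
\be\label{bal}
\int_{\Sigma'}\M\,\<K,N\>.
\ee
The flux \emph{seen from} a point $c\in G$ is the covector that
assigns to $\xi$ the flux of $K_{\Ad_c\xi}$. If it equals $m$, then
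the flux seen from $cg$ is $m\circ\Ad_g$.

\begin{remark}\label{sym}
{\em If $\delta=0$, an $H$-surface cannot have a sequence of
homologous catenoidal necks with sizes $a_j\to0$. Indeed, the flux
seen from the $j$-th neck is $2\pi a_j(\<N_j,\cdot\>+o(1))$, where
$N_j$ is its axis. The left invariant field $E_3$ is now Killing.
Its flux is constant and tends to zero, so it vanishes, and
$\<N_j,E_3\>\to0$. Then the constant $|P|^2-\beta^2p^2$ equals
$4\pi^2a_j^2(1+o(1))$, which is absurd.}
\end{remark}

\section{Strings of spheres}

We use the following known properties of spheres; see \cite{To},
\cite{TU} and \cite{MMPR}.

\begin{fact}\label{spheres}
{\em For $\beta>0$ and $H>\pi\beta/2$, the space $X(0,\beta)$
contains an embedded rotational $H$-sphere $S$ centered at the
identity and invariant under $\mathcal{K}$. Its Jacobi operator $L$
has index one, and its kernel is the three-dimensional space of
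functions $\<K_\xi,N\>$. The Gauss map
$N\colon S\to\mathbb{S}^2\subset\g$ is a diffeomorphism.}
\end{fact}

The space $X(0,0)$ is flat, and its round spheres have the same
properties. No nonzero $\xi$ is fixed by $\mathcal{K}$, so $L$ is
invertible on $\mathcal{K}$-invariant functions. By the implicit
function theorem, $S$ extends to a smooth family of
$\mathcal{K}$-invariant $H$-spheres in $X(\delta,\beta)$ for all
nearby values of $(\delta,\beta^2,H)$. The other properties in Fact
\ref{spheres} persist, except for rotational symmetry. We orient $S$
by the outward normal.

Let $q\colon\mathbb{S}^2\to S$ be the inverse of the Gauss map. For
$N\in\mathbb{S}^2$ define $\mu(N)\in\g^*$ and $\gamma(N)\in G$ by
$$
\mu(N)(\xi)=\<K_\xi(q(N)),N\>,\qquad \gamma(N)=q(N)\,q(-N)^{-1}.
$$
The spheres $S$ and $\gamma(N)S$ are tangent at $q(N)$, with
opposite normals. Since $\mu(N)\circ\Ad_{q(N)}=\<N,\cdot\>$, we have
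\be\label{mu}
\mu(N)\circ\Ad_{\gamma(N)}=-\mu(-N).
\ee

A nonzero function $\<K_\xi,N\>$ is a second eigenfunction of $L$ on
a sphere. By Cheng's nodal domain argument \cite{Ch}, it cannot
vanish together with its gradient. This says that $\mu/|\mu|$ is a
local diffeomorphism of $\mathbb{S}^2$, and hence a diffeomorphism.
For $\beta>0$, let $N(\theta)$ be the unit vector for which
$\mu(N(\theta))$ is a positive multiple of $\ell_\theta$.

Consider the function $g\mapsto\theta\cdot g$ on $G$. By
(\ref{act}), its derivative along $K_\xi$ is
$\pi\ell_\theta(\xi)/J(\theta,g)$. Moreover, $K_\xi$ is tangent to
$S$ at $q(N)$ exactly when $\mu(N)(\xi)=0$. So the restriction of
this function to $S$ is critical precisely where $\mu$ is parallel
to $\ell_\theta$. Since $\mu/|\mu|$ is a diffeomorphism, there are
two critical points and both are nondegenerate. The maximum is at
$q(N(\theta))$. Set
$$
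A(\theta)=\max_{g\in S}\theta\cdot g,\qquad
B(\theta)=\min_{g\in S}\theta\cdot g,\qquad f=B^{-1}\circ A .
$$
The functions $A$ and $B$ are smooth and commute with translation by
$2\pi$. By (\ref{act}), their derivatives are the values of $1/J$ at
the extremal points, so they are increasing diffeomorphisms. The
symmetry $R$ gives
\be\label{AB}
B(\theta)=-A(-\theta).
\ee

Let $N=N(\theta)$ and $\gamma=\gamma(N)$. By (\ref{mu}), the
covector $\mu(-N)$ is a negative multiple of
$\ell_{\theta\cdot\gamma}$. Thus $q(-N)$ is the minimum point
associated with $\theta\cdot\gamma$, and
$$
B(\theta\cdot\gamma)=\theta\cdot\gamma\,q(-N)=\theta\cdot q(N)
=A(\theta).
$$
Hence $\theta\cdot\gamma=f(\theta)$. Furthermore,
$f'(\theta)=J(f(\theta),q(-N))/J(\theta,q(N))=1/J(\theta,\gamma)$.
Finally, $g\mapsto\theta\cdot g$ has a unique nondegenerate maximum
on $S$ and a unique nondegenerate minimum on $\gamma S$, both at
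$q(N)$. We collect these conclusions.

\begin{lemma}\label{string}
For $\gamma=\gamma(N(\theta))$ we have
$$
\theta\cdot\gamma=f(\theta),\qquad J(\theta,\gamma)=1/f'(\theta).
$$
The spheres $S$ and $\gamma S$ meet only at $q(N(\theta))$. Near
this point the gap between them has positive definite Hessian.
\end{lemma}

\section{The resonance}

Here we find values of the parameters for which the circle map
induced by $f$ has a fixed point with a nondegenerate tangency.

First let $\delta=0$. Then $A(\theta)-\theta$ is constant, by
rotational symmetry. Rescale for a moment so that $\kappa=-1$. The
first integral of the rotational equation shows that the upper half
of $S$ is the graph of
$$
z(r)=\int_{2H\tanh(r/2)}^1
\frac{\sigma\sqrt{1+\tau^2\sigma^2/H^2}}
{H\,(1-\sigma^2/4H^2)\sqrt{1-\sigma^2}}\,d\sigma ,
$$
where $r$ is the distance to the axis. We see that
$\partial_Hz<0$, and that $z(0)\to\infty$ as $H\searrow1/2$. The
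maximum point $q(N(0))$ lies in the open upper half, because its
normal has positive $E_3$ component by (\ref{act}). Therefore
$\partial_HA(0)<0$.

Return to the original scale. We have $A(0)\to0$ as $H\to\infty$.
Evaluating at the north pole gives $A(0)\to\infty$ as
$H\searrow\pi\beta/2$. So there is a unique $H_0(\beta)$ with
$A(0)=\pi$, and it is an analytic function of $\beta>0$. Since
$0\cdot(\zeta,z)=\pi z+O(\beta)$ on compact sets, we have
$H_0(\beta)\to1$ as $\beta\to0$.

Now take $H=H_0(\beta)$ and differentiate with respect to $\delta$
at $\delta=0$. The derivative of the metric has angular frequency
two under the rotations, and $L$ is invertible on functions of that
frequency. Hence the normal velocity $u$ of the family of spheres
also has frequency two. By (\ref{act}),
$$
\partial_\delta A(\theta)=\pi\sqrt{1+\beta^2}\;u(q(N(\theta))),
$$
which is a linear combination of $\cos2\theta$ and $\sin2\theta$. It
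follows that
\be\label{C}
\Lambda(\beta):=\partial_\delta A''(0)
=-4\pi\sqrt{1+\beta^2}\;u(q(N(0))).
\ee
The rotational spheres depend analytically on $\beta$. The function
$u$ is the unique solution of frequency two of a linear elliptic
equation whose coefficients are analytic in the point and in
$\beta$. Thus $\Lambda$ is analytic on $(0,\infty)$.

We compute $u$ for $\beta=0$ and $H=1$. In this case $S$ is the unit
sphere of $\mathbb{C}\times\R$, and the derivative of the metric is
$$
\dot g=\Re(v(z)\,d\zeta^2),\qquad v(z)=e^{-2\pi iz}.
$$
This tensor is traceless and divergence free. So the volume form
does not change, while the unit normal $N$ of the concentric spheres
changes at the rate $-\dot gN+\frac12\dot g(N,N)N$. Taking the
divergence, we find that $2H_S$ changes at the rate
$$
2\dot g(N,N)+\tfrac12z\,(\partial_z\dot g)(N,N)
=\Re\big((2v+\tfrac12zv')\zeta^2\big).
$$
This must equal $(\Delta+2)u$. Writing $u=\Re(U(z)\zeta^2)$, with
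$U$ smooth on $[-1,1]$, we obtain
$$
\big((1-z^2)U'-4zU\big)'=2v+\tfrac12zv'.
$$
Integration over $[-1,1]$ gives $-4(U(1)+U(-1))=1$. Invariance under
$(\zeta,z)\mapsto(\bar\zeta,-z)$ gives $U(-1)=\overline{U(1)}$.
Hence
$$
\Re U(1)=-1/8 .
$$

For $\beta=0$, the value of $\mu$ at the point $(\zeta,z)$ of $S$ is
$(\zeta,z)$. For small $\beta>0$ the first component of $\mu$ still
vanishes at the north pole, so $q(N(0))$ has coordinate
$\zeta=\beta+o(\beta)$. The function $u$ vanishes to second order at
the pole and depends smoothly on the parameters. Therefore
$u(q(N(0)))=(\Re U(1)+o(1))\beta^2$, and (\ref{C}) yields
$$
\Lambda(\beta)=(\pi/2+o(1))\,\beta^2\qquad\mbox{as }\beta\to0 .
$$
We define $Z$ to be the zero set of $\Lambda$. It is closed,
discrete and bounded away from zero.

Let $\beta_0\notin Z$. For $(\delta,\beta)$ near $(0,\beta_0)$, the
implicit function theorem provides $H_*=H_*(\delta,\beta)$ at which
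$A(0)=\pi$ and $\partial_HA(0)<0$. Since $A''$ vanishes for
$\delta=0$ and every $H$, at $H_*$ we have
$A''(0)=\delta\,(\Lambda(\beta_0)+o(1))$. The spaces
$X(\pm\delta,\beta)$ are isometric, so we may assume that this
number is positive. By (\ref{AB}) we have $B(2\pi)=\pi$,
$B'(2\pi)=A'(0)$ and $B''(2\pi)=-A''(0)$. Differentiating
$B\circ f=A$ gives $f''(0)=2A''(0)/A'(0)$ and
$\partial_Hf(0)=2\partial_HA(0)/A'(0)$. This establishes the next
statement.

\begin{lemma}\label{res}
Let $(\delta,\beta)$ be as in Theorem \ref{main}. After changing the
sign of $\delta$ if necessary, there is $H_*>0$ at which
$A(0)=-B(0)=\pi$ and
$$
f(0)=2\pi,\qquad f'(0)=1,\qquad k:=\tfrac12f''(0)>0,\qquad
\partial_Hf(0)<0 .
$$
\end{lemma}

From now on $\delta$ and $\beta$ are fixed, and $H$ is close to
$H_*$. We write $N_*$ for the value of $N(0)$ at $H_*$. For $H=H_*$
the points $q(\pm N_*)$ are the extremal points of
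$g\mapsto0\cdot g$ on $S$, so they are interchanged by $R$.

\section{Estimates on a neck}

This section joins two perturbed spheres by a neck of size $a>0$
whose axis $N$ is close to $N_*$, and estimates the resulting mean
curvature. We use constants $M_1\geq1$ and $r_0>0$ with
$M_1r_0\leq1$, to be chosen below, and $a$ is small in terms of
them. In this section $C$ and the symbol $O$ denote bounds
independent of $a$, $N$, $H$, $M_1$ and $r_0$.

Complete $N$ continuously to an orthonormal basis of $\g$. Let
$(x,t)\in\R^2\times\R$ be the corresponding Riemannian normal
coordinates at the identity, with $\partial_t=N$ at the origin. Put
$$
\rho=|x|,\qquad h=a\log(2/a).
$$

Let $S[u]$ be the normal graph over $S$ of a function $u$ that is
small in $C^{2,\alpha}(S)$, where $\alpha\in(0,1)$ is fixed. Its
Gauss map is still a diffeomorphism. Given two such functions
$u_\pm$, there are therefore unique $c_\pm\in G$ such that the
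\emph{sheet} $c_\pm S[u_\pm]$ passes through $(0,\pm h)$ with
outward normal $\mp\partial_t$. Over a fixed disk the sheets are
graphs
$$
t=\pm h+\psi_\pm(x),\qquad \psi_\pm(0)=0,\quad\nabla\psi_\pm(0)=0,
\quad\|\psi_\pm\|_{C^{2,\alpha}}\leq C .
$$

We parametrize the catenoid by
$(s,\omega)\mapsto(a\cosh s\,e^{i\omega},as)$, so that
$\rho=a\cosh s$. We orient it by
$n=(\sech\,s\,e^{i\omega},-\tanh s)$. For a function $w$ on
$\R\times\mathbb{S}^1$, let $|w|_l=|w|_l(s)$ be its $C^{l,\alpha}$
norm on $[s-1,s+1]\times\mathbb{S}^1$. We use the weight
$$
W=\rho^{-1/2}+a^{1/2}\rho^{-3/2}.
$$
We also fix cutoff functions. The function $\chi_0(s)$ vanishes for
$|s|\leq1$ and equals $1$ for $|s|\geq2$. The functions
$\chi_1,\chi_2,\chi_3$ depend on $\rho/r_0$, and decrease from $1$
to $0$ as this ratio crosses $[1,2]$, $[2,3]$ and $[10,20]$,
respectively.

\subsection{The linear problem}

Let $\varphi\in C^{0,\alpha}(\R\times\mathbb{S}^1)$ have norm at
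most $M_1$, and set $F=aW\chi_1\varphi$. We solve the Jacobi
equation of the catenoid,
\be\label{jac}
w_{ss}+w_{\omega\omega}+2\,\sech^2s\;w=\rho^2F .
\ee
The right-hand side is bounded by
$CM_1a\rho\,\chi_1(\rho^{1/2}+(a/\rho)^{1/2})$. The function
$\chi_1(\rho^{1/2}+(a/\rho)^{1/2})$ is bounded, and so is its
integral with respect to $s$.

For the Fourier modes $0$ and $\pm1$ in $\omega$, take the solution
with zero Cauchy data at $s=0$. The homogeneous solutions are
$\tanh s$ and $1-s\tanh s$ for the mode $0$, and $\sech\,s$ and
$\sinh s+s\,\sech\,s$ for the modes $\pm1$. For $s'$ between $0$ and
$s$, the kernels in the variation of constants formula are at most
$C\cosh s/\cosh s'$. So these modes of $w$ are bounded by
$CM_1a\rho$.

On the sum of the remaining modes the operator is coercive, and we
take the solution that decays at infinity. Its norm $\lambda(s)$ in
$L^2(\mathbb{S}^1)$ satisfies $\lambda''\geq2\lambda-CM_1a\rho$ in
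the weak sense. Since $\rho''=\rho$, the maximum principle gives
$\lambda\leq CM_1a\rho$. Interior estimates now yield
\be\label{w}
|w|_2\leq CM_1a\rho .
\ee

\subsection{The nonlinear estimate}

Fix a smooth rotationally invariant field $V(s,\omega)$ with
$\<V,n\>=1$ and $V=-\coth s\;\partial_t$ for $|s|\geq2$. For
$\rho\leq10r_0$ we define the \emph{neck} by
$$
(s,\omega)\mapsto(a\cosh s\,e^{i\omega},as)
+\chi_0\psi_\pm\,\partial_t+wV,
$$
where $\pm$ is the sign of $s$. For $|s|\geq2$ this is the graph
\be\label{graph}
t=\pm h+\psi_\pm+\chi_3v,\qquad v=as\mp h-w\coth s,
\ee
and the same formula continues it until it coincides with the sheets
for $\rho\geq20r_0$. Identify points of the neck and of the sheets
by means of $x$, and define the error term $\mathcal{E}$ by
\be\label{E}
\M(\mathrm{neck})=\chi_0\,\M(\mathrm{sheet})+F+\mathcal{E}.
\ee

Consider first $|s|\leq5$, where $aW$ is comparable to $1$. After
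rescaling by $1/a$, the metric is Euclidean up to $O(a^2)$. The two
displacements of the catenoid have sizes $O(a)$ and $O(M_1a)$. The
catenoid is minimal, so the term linear in $w$ is exactly $F$.
Therefore $|\mathcal{E}|_0\leq C+CM_1^2a\leq CaW$.

Now let $|s|\geq2$ and $\rho\leq10r_0$. For a graph $t=T(x)$ we have
$$
\M=\mp\M_0(T)+2H+b^{ij}(x,T,\nabla T)\,T_{ij}+b(x,T,\nabla T),
$$
where $\M_0(T)=\mathrm{div}\big(\nabla T/\sqrt{1+|\nabla T|^2}\big)$.
The smooth functions $b^{ij}$ vanish to second order at $(x,T)=0$,
and $b$ vanishes there. The pointwise bounds below also hold for the
scale invariant H\"older norms.

We have $as\mp h=\pm a\log\rho+O(a^3/\rho^2)$. By (\ref{w}) and
$M_1r_0\leq1$,
$$
|v|\leq Ca\rho^{-1/4},\qquad|\nabla v|\leq Ca/\rho,\qquad
|\nabla^2v|\leq Ca/\rho^2 .
$$
Along the graphs $T=\pm h+\psi_\pm+\sigma v$, $0\leq\sigma\leq1$,
the gradient is bounded, $|(x,T)|\leq C\rho^{3/4}$ and
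$|\nabla^2T|\leq C/\rho$. So the terms containing $b^{ij}$ and $b$
differ on the neck and on the sheet by at most
$$
C\Big(\rho^{3/2}|\nabla^2v|
+\frac{\rho^{3/4}|v|+\rho^{3/2}|\nabla v|}{\rho}
+|v|+\rho^{3/4}|\nabla v|\Big)\leq Ca\rho^{-1/2}.
$$

Next, $\M_0(T)=\Delta T+c^{ij}(\nabla T)T_{ij}$, with $c^{ij}$
vanishing to second order at zero. Since
$|\nabla\psi_\pm|\leq C\rho$ and $|\nabla^2\psi_\pm|\leq C$, we get
$$
|\M_0(\psi_\pm+v)-\M_0(\psi_\pm)-\M_0(v)|\leq C(a+a^2/\rho^2)
\leq CaW .
$$
Finally, the graph of $v$ is a vertical translate of the catenoid
displaced by $wV$. Expanding at scale $\rho$ and using (\ref{jac})
and (\ref{w}), we find
$$
|\mp\M_0(v)-F|\leq CM_1^2a^2/\rho .
$$
This is at most $aW$ for small $a$, because $\rho W\geq a^{1/4}$.

In the region $r_0\leq\rho\leq20r_0$ the neck differs from the
sheets by a function whose $C^{2,\alpha}$ norm is a bounded multiple
of $a$, with a bound depending on $r_0$. We arrive at the following
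estimate.

\begin{lemma}\label{neck}
There is a constant $C_0$, independent of $M_1$ and $r_0$, such that
$$
\|\chi_2\,\mathcal{E}/(aW)\|_{C^{0,\alpha}(\R\times\mathbb{S}^1)}
\leq C_0
$$
whenever $M_1r_0\leq1$ and $a$ is small. The function
$(1-\chi_1)\mathcal{E}$ is supported in $r_0\leq\rho\leq20r_0$. Its
$C^{0,\alpha}$ norm on the sheets is at most $C(M_1,r_0)\,a$.
\end{lemma}

\section{The gluing}

We now assemble a sequence of necks into an annulus, and reduce the
equation $\M=0$ to a fixed point problem and conservation of flux.

Fix an $R$-invariant function $\chi\geq0$ on $S$, not identically
zero, that vanishes near $q(\pm N_*)$. Then $\chi\ker L$ is a
complement to the range of $L$. Take $M_1=\max(1,C_0)$. Choose
$r_0\leq1/M_1$ so small that, for $H$ close to $H_*$, $N$ close to
$N_*$ and $a$, $u_\pm$ small, the following conditions hold. The two
regions $\rho\leq20r_0$ near $q(\pm N_*)$ are disjoint, $\chi$
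vanishes on them, and
\be\label{conv}
\psi_+\geq\psi_-\qquad\mbox{for }\rho\leq20r_0 .
\ee
The last condition can be met by Lemma \ref{string}. From here on,
constants may depend on $M_1$, $r_0$ and a constant $M_2$ chosen
below.

A sequence $(a_j,N_j)_{j\geq0}$ is \emph{admissible} if all $N_j$
are sufficiently close to $N_*$, all $a_j>0$ are sufficiently small,
and $1/2\leq a_{j+1}/a_j\leq2$. We set $a_{-1}=a_0$. Let
$\mathcal{Y}$ be the set of sequences
$y=(\hat u_j,\varphi_j)_{j\geq0}$ such that
$$
\|\hat u_j\|_{C^{2,\alpha}(S)}\leq M_2,\qquad
\|\varphi_j\|_{C^{0,\alpha}(\R\times\mathbb{S}^1)}\leq M_1,\qquad
\hat u_0\circ R=\hat u_0 .
$$
We give the factors the $C^2$ and $C^0_{\mathrm{loc}}$ topologies.
With the product topology, $\mathcal{Y}$ is compact and convex.

Given an admissible sequence and $y\in\mathcal{Y}$, put
$u_j=a_{j-1}\hat u_j$. Build the $j$-th neck from $a_j$, $N_j$,
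$\varphi_j$, $u_-=u_j$ and $u_+=u_{j+1}$, and define the \emph{step}
$$
g_j=c_-^{-1}c_+ .
$$
It depends only on $y$, $a_{j-1}$, $a_j$ and $N_j$. Let $c_0$ be the
identity and $c_{j+1}=c_jg_j$. The left translate of the $j$-th neck
by $c_jc_-^{-1}$ joins $c_jS[u_j]$ to $c_{j+1}S[u_{j+1}]$. Adding the
image of these necks and spheres under $R$, we obtain an immersed
$C^{2,\alpha}$ annulus $\Sigma$.

Let $\Gamma_j$ be the waist $s=0$ of the $j$-th neck, with
$\Gamma_{-j-1}=R(\Gamma_j)$. Let $\Sigma_j$ be the portion of
$\Sigma$ between $\Gamma_{j-1}$ and $\Gamma_j$. For $j\geq0$ we
denote by $\Phi_j\in\g^*$ the flux out of $\Sigma_j$ through
$\Gamma_j$, seen from $c_j$.

\subsection{The fixed point map}

On $S$ we have $\M(S[u])=Lu+Q(u)$, where
$\|Q(u)\|_{C^{0,\alpha}}\leq C\|u\|^2_{C^{2,\alpha}}$. Let
$\mathcal{D}_j$ be the sum of the functions $(1-\chi_1)\mathcal{E}$
of the two necks adjacent to the $j$-th sphere, regarded as a
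function on $S$. There are a unique $u_j^*$ orthogonal to $\ker L$
and a unique $\sigma_j\in\chi\ker L$ such that
$$
Lu_j^*=-Q(u_j)-\mathcal{D}_j+\sigma_j .
$$
We define
$$
\mathcal{T}(y)=\big(u_j^*/a_{j-1},\;
-\chi_2\,\mathcal{E}_j/(a_jW)\big)_{j\geq0},
$$
where $\mathcal{E}_j$ is the error term of the $j$-th neck. By Lemma
\ref{neck} and Schauder estimates,
$$
\|u_j^*\|_{C^{2,\alpha}}\leq C_1a_{j-1}+CM_2^2a_{j-1}^2,
$$
with $C_1$ independent of $M_2$. Also, $u_0^*$ is $R$-invariant by
uniqueness. We choose $M_2=2C_1$. Then $\mathcal{T}$ maps
$\mathcal{Y}$ into itself when the $a_j$ are small.

Each component of $\mathcal{T}$, as well as $g_j$ and $\Phi_j$,
involves finitely many of the data, and it depends continuously on
them. Indeed, the H\"older bounds and the uniqueness of the chosen
solutions show that $w$ varies continuously in $C^2_{\mathrm{loc}}$.
Then $\mathcal{E}_j$ varies continuously in $C^0$, and the same
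argument applies to $u_j^*$ in $C^2$.

Suppose that $\mathcal{T}(y)=y$. Then $F=-\chi_1\mathcal{E}$ on each
neck, and $\M(S[u_j])=\sigma_j-\mathcal{D}_j$. In particular
$\M(\mathrm{sheet})=0$ for $\rho\leq r_0$. It follows from (\ref{E})
that $\M=\sigma_j$ on $\Sigma_j$.

On the support of $\chi$, the surface $c_j^{-1}\Sigma_j$ is
$C^1$-close to $S$. So the pairing
$(\sigma,\xi)\mapsto\int\sigma\<K_\xi,N\>$ between $\chi\ker L$ and
$\g$ is nondegenerate on it. By (\ref{bal}), we conclude that
$\sigma_j=0$ as soon as the two outward fluxes of $\Sigma_j$ cancel.

\subsection{Fluxes, steps and embeddedness}

Write $a=a_j$. By (\ref{w}), the curve $\Gamma_j$ has length
$2\pi a+O(a^2)$ and conormal $\partial_t+O(a)$. It bounds a disk of
area $O(a^2)$. Translate by $c_-^{-1}$, so that the lower sheet
becomes $S[u_j]$. The center of the neck then lies within
$O(a\log(1/a))$ of $q(N_j)$. This gives
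$\Phi_j=2\pi a\,\mu(N_j)+O(a^2\log(1/a))$.

Keep this normalization, and let $\bar N$ be a unit vector with
$|\bar N-N_j|\leq a^{2/3}$. Set $\gamma=\gamma(\bar N)$. The normals
at the points $P_\pm=(0,\pm h)$ are $\mp\bar N+O(a^{2/3})$. Hence
these points lie within $O(a^{2/3})$ of $q(\bar N)$, and
$g_j=\gamma\exp\xi$ with $|\xi|=O(a^{2/3})$.

Let $d_1$ and $d_2$ be the signed distances to $S$ and to
$\gamma S$, positive outside. They vanish at $q(\bar N)$ and have
opposite gradients there. Since $u_j$ and $u_{j+1}$ are $O(a)$, we
have
$$
d_1(P_-)=O(a),\qquad d_2(\gamma\exp(-\xi)\gamma^{-1}P_+)=O(a).
$$
Expand to first order, with quadratic errors $O(a^{4/3})$. The first
relation gives $d_2(P_+)=-2h+O(a)$, and the second gives
$d_2(P_+)=\mu(-\bar N)(\xi)+O(a)$. Therefore
$-\mu(-\bar N)(\xi)=2h+O(a)$.

We turn to embeddedness. By Lemma \ref{string} and compactness, two
consecutive pieces of $\Sigma$ could cross only in the chart of
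their common neck. There the part $|s|\leq3$ is, after rescaling,
$C^1$-close to a catenoid. For $|s|\geq2$, by (\ref{graph}), the
height of the upper graph over the lower one is
$$
\psi_+-\psi_-+2h(1-\chi_3)
+\chi_3\big(2a|s|-(w(s,\omega)+w(-s,\omega))\coth|s|\big).
$$
The last parenthesis is positive by (\ref{w}). In fact, $w=o(a)$
where $\rho\leq\sqrt a$, while elsewhere $w=O(a)$ and
$|s|\geq\frac12\log(1/a)$. By (\ref{conv}) the two graphs are
disjoint. Using (\ref{mu}), we can summarize this section as
follows.

\begin{lemma}\label{glue}
Let $H$ be close to $H_*$, let $(a_j,N_j)$ be admissible and let
$y\in\mathcal{Y}$. The following statements hold uniformly in $j$.
\begin{enumerate}
\item[(i)] $\Phi_j=2\pi a_j\,\mu(N_j)+O(a_j^2\log(1/a_j))$.
\item[(ii)] If $|\bar N-N_j|\leq a_j^{2/3}$, then
$g_j=\gamma(\bar N)\exp\xi$, where $|\xi|=O(a_j^{2/3})$ and
$$
\big(\mu(\bar N)\circ\Ad_{\gamma(\bar N)}\big)(\xi)
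=2a_j\log(1/a_j)+O(a_j).
$$
\item[(iii)] $\Sigma_j\cup\Sigma_{j+1}$ is embedded, and the
Hausdorff distance between $\Sigma_j$ and $c_jS$ tends to zero with
$a_j$.
\item[(iv)] If $\mathcal{T}(y)=y$, $\Phi_0\circ R=-\Phi_0$ and
$\Phi_{j+1}=\Phi_j\circ\Ad_{g_j}$ for all $j\geq0$, then $\Sigma$
has constant mean curvature $H$.
\end{enumerate}
\end{lemma}

\section{The proof of the theorem}

Let $H>H_*$ be close to $H_*$. By Lemma \ref{res} we can define
$\epsilon>0$ by $f(0)=2\pi-k\epsilon^2$, and then
$H-H_*=O(\epsilon^2)$. For $|\theta|\leq2\epsilon$,
\be\label{f}
f(\theta)=2\pi+\theta+k(\theta^2-\epsilon^2)+O(\epsilon^3),\qquad
f'(\theta)=1+2k\theta+O(\epsilon^2).
\ee
In what follows, $o(1)$ denotes a quantity that tends to zero with
$\epsilon$, uniformly in all other variables.

\subsection{The recursion}

We shall prescribe the flux through $\Gamma_j$ to be
$p_j\ell_{\theta_j}$, with $|\theta_j|\leq2\epsilon$ and
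$0<p_j\log(1/p_j)=O(\epsilon^2)$. To compensate for the error in
Lemma \ref{glue}(i), we introduce unknowns $b_j$ in the closed unit
ball of $\g^*$. We define $a_j$ and $N_j$ by
\be\label{aN}
2\pi a_j\,\mu(N_j)=p_j\ell_{\theta_j}+p_j^{7/4}b_j .
\ee
This is possible because $\mu/|\mu|$ is a diffeomorphism. The ratio
$a_j/p_j$ equals a positive constant up to $o(1)$, and
$|N_j-N(\theta_j)|=O(p_j^{3/4})$. So Lemma \ref{glue}(ii) applies
with $\bar N=N(\theta_j)$.

The transported flux is
$p_j\ell_{\theta_j}\circ\Ad_{g_j}=\tilde p\,\ell_{\tilde\theta}$,
where
$$
\tilde\theta=\theta_j\cdot g_j-2\pi,\qquad
\tilde p=p_jJ(\theta_j,g_j).
$$
Write $g_j=\gamma(\bar N)\exp\xi$. By Lemma \ref{string} and
(\ref{act}),
$$
\theta_j\cdot g_j=f(\theta_j)+\pi\,\ell_{f(\theta_j)}(\xi)
+O(|\xi|^2).
$$
The covector $\ell_{f(\theta_j)}$ is a positive multiple of
$\mu(\bar N)\circ\Ad_{\gamma(\bar N)}$, and the factor converges as
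$\epsilon\to0$. Thus there is a constant $c>0$ such that
\be\label{rec}
\begin{aligned}
\tilde\theta&=f(\theta_j)-2\pi+(c+o(1))\,p_j\log(1/p_j),\\
\tilde p&=p_j\big(1/f'(\theta_j)+O(p_j^{2/3})\big).
\end{aligned}
\ee

We replace $(\theta,p)$ by the variables
$$
X=\frac{\theta}{\epsilon},\qquad
Y=\frac{c\,p\log(1/p)}{2k\epsilon^2},\qquad D=X^2+Y-1,
$$
and we put $\eta=k\epsilon$. Note that $p_j^{2/3}=o(\epsilon)$. If
$|D_j|\leq1/10$, then (\ref{f}) and (\ref{rec}) give
\be\label{XY}
\begin{aligned}
\tilde X-X_j&=\eta\,(1-X_j^2+2D_j+o(1)),\\
\log\tilde Y-\log Y_j&=\eta\,(-2X_j+o(1)),\\
\tilde D-D_j&=\eta\,(2X_jD_j+o(1)).
\end{aligned}
\ee
The third equation follows from the first two. The limit system has
the orbit $D=0$, $Y>0$, along which $Y$ tends to zero at both ends.
We look for an exact solution close to it.

The unknowns are $D_0\in[-1/40,1/40]$, the sequence $(b_j)$, and
$y\in\mathcal{Y}$. Start from $X_0=0$ and $Y_0=1+D_0$. Having
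defined $(X_j,Y_j)$, we obtain $a_j$ and $N_j$ from (\ref{aN}), then
$g_j$, and then $(\tilde X,\tilde Y)$. Let $D_{j+1}$ be the point of
$[-1/10,1/10]$ nearest to $\tilde D$, and set
$$
(X_{j+1},Y_{j+1})=(\lambda\tilde X,\lambda^2\tilde Y),\qquad
\lambda^2=\frac{1+D_{j+1}}{1+\tilde D},\qquad
e_j=\tilde D-D_{j+1}.
$$
Thus $e_j$ measures the correction needed to stay in the band
$|D|\leq1/10$. Since $\lambda=1+O(\eta)$, we have
$a_{j+1}/a_j=1+o(1)$. By induction the sequence $(a_j,N_j)$ is
defined for all $j$ and is admissible. The function
$$
\Psi=\sum_{j\geq0}2^{-j}e_j
$$
depends continuously on the unknowns.

\subsection{The shooting argument}

We claim that, for small $\epsilon$, all nonzero $e_j$ have the same
sign, and that $\pm\Psi>0$ when $D_0=\pm1/40$.

As long as $0\leq X_j\leq1/2$ and no correction is made, (\ref{XY})
shows that $X_j$ increases by at least $\eta/2$ at each step. So
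this first stage lasts at most $1/\eta+1$ steps. During it, the
third equation in (\ref{XY}) gives
$$
|\tilde D|\leq(1+\eta)^{1/\eta+1}\big(1/40+o(1)\big)<1/10 .
$$
Hence no correction is made in the first stage. If $D_0=\pm1/40$,
the same equation shows that $\pm D_j\geq1/50$ at its end.

Afterwards $X_j\geq1/2$ for all $j$. Indeed, each step changes $X_j$
by $O(\eta)$. When $1/2\leq X_j\leq3/5$, the uncorrected increment
is at least $2\eta/5$, and the correction is at most $\eta/10$ in
absolute value. In this second stage, (\ref{XY}) shows that
$$
\pm D_j\geq1/50\quad\Longrightarrow\quad
\pm(\tilde D-D_j)\geq\eta/100 .
$$
Such an orbit reaches the corresponding edge of the band and stays
there, and all its corrections have the sign $\pm$. Conversely, a
nonzero correction leaves the orbit on the edge of the same sign.
This proves the claim.

Now consider the map that replaces
\begin{itemize}
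\item $D_0$ by the point of $[-1/40,1/40]$ nearest to $D_0-\Psi$;
\item each $b_j$ by $p_j^{-7/4}\big(2\pi a_j\mu(N_j)-\Phi_j\big)$;
\item $y$ by $\mathcal{T}(y)$.
\end{itemize}
By Lemma \ref{glue}(i), the new $b_j$ lie in the unit ball. So this
is a continuous map of a compact convex subset of a locally convex
space into itself. By the Schauder--Tychonoff theorem it has a fixed
point.

At the fixed point, $\Psi>0$ would force $D_0=-1/40$, and $\Psi<0$
would force $D_0=1/40$. Both contradict the claim. Hence $\Psi=0$,
and by the claim every $e_j$ vanishes. Moreover, (\ref{aN}) gives
$\Phi_j=p_j\ell_{\theta_j}$. Therefore
$\Phi_{j+1}=\Phi_j\circ\Ad_{g_j}$ for all $j\geq0$. Since
$\theta_0=0$, we also have $\Phi_0\circ R=-\Phi_0$. By Lemma
\ref{glue}(iv), $\Sigma$ is an $H$-surface. It is smooth by elliptic
regularity, and its flux $\Phi_0$ is not zero.

\subsection{The geometry of the solution}

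Consider the function $\Theta(g)=0\cdot g$ on $G$. Its gradient is
bounded, by (\ref{act}). As no corrections occur,
$\Theta(c_j)=\theta_j+2\pi j$. So for $j\geq0$ the values of
$\Theta$ on $c_jS$ fill the interval
$2\pi j+[B(\theta_j),A(\theta_j)]$. Lemmas \ref{res} and
\ref{glue}(iii), together with $\Theta\circ R=-\Theta$, imply that
$$
|\Theta-2\pi j|\leq\pi+o(1)\qquad\mbox{on }\Sigma_j,
\quad j\in\mathbb{Z}.
$$
Thus $\Sigma_i$ and $\Sigma_j$ are disjoint when $|i-j|\geq2$, and
every compact set meets only finitely many pieces. Consecutive
pieces form an embedded surface by Lemma \ref{glue}(iii). Hence
$\Sigma$ is properly embedded, and in particular complete.

In the second stage $X_j\geq1/2$, so by (\ref{XY}) the number
$\log Y_j$ decreases by at least $\eta/2$ at each step. It follows
that $p_j$ and $a_j$ tend to zero exponentially. By (\ref{w}), the
$j$-th neck rescaled by $1/a_j$ converges in $C^2$ on compact sets
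to the catenoid. By Lemma \ref{glue}(iii), $c_j^{-1}\Sigma_j$
converges to $S$. The symmetry $R$ gives the same conclusions on the
other end.

The norm of the second fundamental form along $\Gamma_j$ is
asymptotic to $\sqrt2/a_j$, so it is unbounded. The curves
$\Gamma_j$ are not contractible in $\Sigma$ and their lengths are
asymptotic to $2\pi a_j$, so the injectivity radius of $\Sigma$ is
zero. The construction applies to every $H>H_*$ sufficiently close
to $H_*$, and Theorem \ref{main} is proved.

\end{document}
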